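\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\Ad}{\mathsf{Ad}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\diag}{\mathsf{diag}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
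\newcommand{\kG}{\mathcal{G}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kV}{\mathcal{V}}

\begin{document}

\title[Rational degenerations of elliptic $r$-matrices]{Rational degenerations of elliptic solutions of the classical Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rational solutions of the classical Yang--Baxter equation which are limits of Belavin's elliptic $r$-matrices. Their Stolin triples are obtained by linear algebra from pairs of commuting matrices satisfying the equation of a degenerating Weierstrass cubic. The degeneration found by Burban and Henrich is the case of scalar matrices. We also show that the answer cannot be replaced by a discrete list: it contains the smoothability problem for finite dimensional algebras, and there are rational limits which remember the $j$-invariant of the elliptic curve.
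\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$, put $\lieg=\mathfrak{sl}_n(\CC)$ and let $c\in\lieg\otimes\lieg$ be the Casimir element of the trace form. By a \emph{solution} we mean a series
\begin{equation}\label{E:form}
r(x,y)=\frac{c}{y-x}+r_+(x,y),\qquad r_+\in(\lieg\otimes\lieg)[[x,y]],
\end{equation}
which satisfies $r^{21}(y,x)=-r(x,y)$ and the classical Yang--Baxter equation
\begin{multline}\label{E:CYBE}
[r^{12}(x_1,x_2),r^{13}(x_1,x_3)]+[r^{12}(x_1,x_2),r^{23}(x_2,x_3)]\\
+[r^{13}(x_1,x_3),r^{23}(x_2,x_3)]=0.
\end{multline}
An element $g\in \mathsf{GL}_n(\CC[[z]])$ acts on solutions by conjugation with $g(x)\otimes g(y)$. Solutions in the same orbit are \emph{gauge equivalent}.

Belavin and Drinfeld \cite{BD} divided the solutions into elliptic, trigonometric and rational ones. An elliptic solution belongs to an elliptic curve and an integer $0<d<n$ prime to $n$; we say that it has \emph{type} $(n,d)$. A solution is rational if $r_+$ is a polynomial in a suitable gauge. Stolin \cite{St} described such solutions by triples $(\liel,k,\omega)$. Here $\liel\subseteq\lieg$ is a Lie subalgebra such that $\liel+\liep_k=\lieg$, where $\liep_k$ is the stabilizer of $\CC^k\subseteq\CC^n$, and $\omega$ is a $2$-cocycle on $\liel$ which is non-degenerate on $\liel\cap\liep_k$. We write $r_{(\liel,k,\omega)}$ for the solution attached to such a \emph{Stolin triple}.

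Burban and Henrich \cite{BH}, building on \cite{Ch,Po1,BK}, attached a family of solutions to the simple vector bundles of rank $n$ and degree $d$ on Weierstrass cubics. They proved that the smooth cubics give the elliptic solutions and that the cuspidal cubic gives a Stolin triple with $\liel=\lieg$. For each type, this exhibits one rational solution as a degeneration of elliptic ones. The nodal cubic was treated in \cite{BGS}. Burban and Galinat \cite{BG} showed that every rational solution comes from a torsion free sheaf of Lie algebras on the cuspidal cubic; see \cite{AB,Po3} for the trigonometric analogue and \cite{Po2} for a related theory of associative orders. These results do not say which rational solutions deform to elliptic ones. This is the question we answer here.

A \emph{degeneration of type $(n,d)$} is a coefficientwise limit of elliptic solutions of type $(n,d)$. Both the curve and the gauge may vary along the sequence. In a suitable gauge the convergence of $r_+$ is then uniform near the origin, see Proposition \ref{P:limits}.

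A \emph{cubic datum} $D=(a,b,X,Y)$ consists of series $a,b\in t\CC[[t]]$ with $4a^3+27b^2\neq0$ and matrices $X,Y\in t\Mat_n(\CC[[t]])$ such that
\[
XY=YX,\qquad Y^2=X^3+aX+b.
\]
Consider the following linear equations for $\alpha,\beta\in\Mat_n(\CC[[t]])$:
\begin{equation}\label{E:system}
[\alpha,X]=Y\beta+\beta Y,\qquad [\alpha,Y]=X^2\beta+X\beta X+\beta X^2+a\beta .
\end{equation}
Let $\liel_D$ be the space of traceless matrices of the form $\alpha(0)$, where $(\alpha,\beta)$ solves \eqref{E:system}. For $\alpha(0),\alpha'\in\liel_D$ put
\[
\omega_D\bigl(\alpha(0),\alpha'\bigr)=\tr\bigl(\beta(0)\alpha'\bigr).
\]
We shall see that $\liel_D$ is a Lie algebra and $\omega_D$ is a well-defined $2$-cocycle. Our main result is the following.

\medskip\noindent
\textbf{Theorem A}. \emph{Let $0<d<n$ be coprime. A rational solution is a degeneration of type $(n,d)$ if and only if it is gauge equivalent to $r_{(\liel,d,\omega)}$ for a Stolin triple such that}
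\[
\liel=\liel_D\quad\text{\emph{and}}\quad[\omega]=[\omega_D]\in H^2(\liel,\CC)
\]
\emph{for some cubic datum $D$.}

\medskip
For scalar matrices $X,Y$ we have $\liel_D=\lieg$, and we get back the degeneration of \cite{BH}. Note that the pairs $(\liel_D,\omega_D)$ do not depend on $d$. The degree enters only through the two open conditions in the definition of a Stolin triple.

The next two results show how large this class of solutions is. Let $A$ be a unital associative algebra of dimension $n$. Identify $A$ with $\CC^n$ so that $1$ is the first basis vector, and let $\liel_A\subset\lieg$ consist of the traceless operators of left multiplication. Then $\lieg=\liel_A\oplus\liep_1$, so we have a rational solution $r_A=r_{(\liel_A,1,0)}$. The algebra $A$ is \emph{smoothable} if its multiplication table is a limit of multiplication tables of the algebra $\CC\times\dots\times\CC$.

\medskip\noindent
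\textbf{Theorem B}. \emph{The solution $r_A$ is a degeneration of type $(n,1)$ if and only if $A$ is smoothable.}

\medskip
Smoothable algebras are commutative, but the converse fails from dimension $8$ on \cite{CEVV}.

One might expect every rational degeneration to be a further degeneration of the cuspidal solution of \cite{BH}. This is false.

\medskip\noindent
\textbf{Theorem C}. \emph{Let $n\ge9$ and let $1<d<n-1$ be prime to $n$. For every elliptic curve $E$ there is a rational solution $r_E$, with constant regular part, which has the following properties.}
\begin{enumerate}
\item \emph{It is a limit of elliptic solutions of type $(n,d)$ on curves isomorphic to $E$.}
\item \emph{If elliptic solutions of type $(n,d)$ on curves $E_m$ converge to $r_E$, then $j(E_m)\to j(E)$.}
\end{enumerate}
\emph{In particular, non-isomorphic curves give inequivalent solutions $r_E$. None of them is a limit of solutions attached to simple vector bundles of rank $n$ and degree $d$ on singular Weierstrass cubics.}

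\medskip
We do not claim that the range of $(n,d)$ in Theorem C is optimal. Also, we do not decide when two cubic data in Theorem A give equivalent solutions.

\medskip\noindent
\textbf{Notation and conventions}.

\smallskip\noindent
$-$ We put $\liea=\Mat_n(\CC)$, $O=\CC[[t]]$ and $K=\CC((t))$. For a ring $B$ we write $B((z))=B[[z]][z^{-1}]$. Throughout, $w=z^{-1}$.

\smallskip\noindent
$-$ $E_{a,b}$ is the projective cubic $v^2=u^3+au+b$, and $o$ is its point at infinity. We use the formal coordinate $z$ at $o$ for which
\[
u=\wp(z)=z^{-2}-\tfrac a5z^2-\tfrac b7z^4+\dots\in\mathbb{Q}[a,b]((z)),\qquad v=-\tfrac12\wp'(z).
\]
On the cuspidal cubic $E_0$ we have $u=w^2$ and $v=w^3$. Its singular point is $s$ and its normalization is $\nu:\PP^1\to E_0$.

\smallskip\noindent
$-$ $\Ad(\kF)$ is the sheaf of traceless endomorphisms of $\kF$. A \emph{framing} of $\kF$ is a trivialization on the formal neighborhood of $o$.

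\smallskip\noindent
$-$ Our gauge transformations are inner. The outer automorphism $\alpha\mapsto-\alpha^t$ exchanges the types $(n,d)$ and $(n,n-d)$. For this reason the index $n-d$ of \cite[Theorem C]{BH} appears here as $d$.

\medskip\noindent
\textbf{Plan of the paper and methods}. In Section \ref{S:prelim} we replace limits of sequences by families over $O$. In Section \ref{S:local} we show that the system \eqref{E:system} computes the endomorphisms of a reflexive module on a smoothing of the cusp. Theorem A is proved in Section \ref{S:fibr}. The main point is that, after a base change and a twist, every rational degeneration comes from a module of this kind. Sections \ref{S:Hecke} and \ref{S:Torelli} contain the proofs of Theorems B and C. Both use one block of the constant term of a solution, whose kernel is given by the endomorphisms of a Hecke modification of the simple bundle.

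\section{Preliminaries on solutions and their limits}\label{S:prelim}

\subsection{Subspaces of the loop algebra}
Let $(g_l)$ and $(g_l^\vee)$ be dual bases of $\lieg$. A series of the form \eqref{E:form} with coefficients in a commutative $\CC$-algebra $B$ has an expansion
\[
r(x,y)=\sum_{i\ge0}\sum_l x^ig_l\otimes f_{l,i}(y),\qquad f_{l,i}\in g_l^\vee z^{-i-1}+\lieg\otimes B[[z]].
\]
Let $W(r)$ be the $B$-span of the $f_{l,i}$. Then $r\mapsto W(r)$ is a bijection between such series and the complements of $\lieg\otimes B[[z]]$ in $\lieg\otimes B((z))$. It commutes with gauge transformations and with base change. Its use for \eqref{E:CYBE} is standard, see \cite{Ch,St,BG}.

\subsection{Stolin triples}\label{SS:Stolin}
We recall the construction of $r_{(\liel,k,\omega)}$ from \cite{St}, see also \cite[Section 8]{BH}. Divide matrices into blocks according to $n=k+(n-k)$. Let $\liep=\liep_k$, let $\lien$ and $\bar\lien$ be the upper right and lower left blocks, and put
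\[
\eta=\diag(1_k,\;z\cdot1_{n-k}).
\]
View $\lieg+w\lieg$ as the Lie algebra $\lieg[w]/(w^2)$, with the bilinear form given by the coefficient of $w$ in $\tr(ff')$. Its Lagrangian subalgebras are exactly the spaces
\[
L(\liel,\omega)=\{\alpha+w\beta\mid\alpha\in\liel,\ \tr(\beta\alpha')=\omega(\alpha,\alpha')\text{ for all }\alpha'\in\liel\},
\]
where $\liel\subseteq \lieg$ is a subalgebra and $\omega$ is a $2$-cocycle on $\liel$. We have $\eta\,\lieg[[z]]\,\eta^{-1}=w\lien+\liep+z\lieg[[z]]$. Hence
\begin{equation}\label{E:WStolin}
\eta^{-1}\bigl(L(\liel,\omega)+w^2\lieg[w]\bigr)\eta
\end{equation}
is a complement of $\lieg[[z]]$ if and only if $L(\liel,\omega)\cap(\liep+w\lien)=0$. This says precisely that $(\liel,k,\omega)$ is a Stolin triple. In that case \eqref{E:WStolin} is $W(r_{(\liel,k,\omega)})$.

\subsection{Elliptic solutions}
Let $\kF$ be a framed sheaf of rank $n$ on $E=E_{a,b}$ and $\kA=\Ad(\kF)$. The cohomology of $\kA$ is computed by the complex
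\[
\Gamma(E\setminus o,\kA)\longrightarrow\lieg((z))/\lieg[[z]],
\]
and similarly over a base ring. So if $\kA$ is acyclic, then $\Gamma(E\setminus o,\kA)=W(r)$ for a unique series $r$. The \emph{elliptic solutions of type $(n,d)$} are the series obtained from framed simple bundles of rank $n$ and degree $d$ on smooth cubics. We use the following facts from \cite{At} and \cite[Sections 4 and 5]{BH}.

Two simple bundles of rank $n$ and degree $d$ on an elliptic curve differ by a line bundle. On the family of all cubics $E_{a,b}$ there is a bundle whose restriction to each fiber is simple of rank $n$ and degree $d$. Finally, for $E=\CC/\Lambda$ and a suitable framing, the solution is Belavin's $r$-matrix
\begin{equation}\label{E:Belavin}
\frac1n\sum_{0\ne\gamma\in E[n]}\varphi_\gamma(y-x)\,T_\gamma^{-1}\otimes T_\gamma,\qquad
\varphi_\gamma(z)=e^{-\varpi(\gamma)z}\frac{\sigma(z+\gamma)}{\sigma(z)\sigma(\gamma)} .
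\end{equation}
Here $\sigma$ and $\zeta=\sigma'/\sigma$ are the Weierstrass functions, and $\varpi:\CC\to\CC$ is the $\mathbb R$-linear extension of the quasi-period map of $\zeta$. We have $\varphi_\gamma(z+n\delta)=\langle\delta,\gamma\rangle\varphi_\gamma(z)$, where $\langle\,,\rangle$ is the Weil pairing on $E[n]$. The matrices $T_\gamma$ form an irreducible projective representation of $E[n]$ with
\begin{equation}\label{E:Heis}
T_\gamma T_\delta=\langle\gamma,\delta\rangle^{\epsilon d'}T_\delta T_\gamma,\qquad dd'\equiv1\bmod n,
\end{equation}
where $\epsilon=\pm1$ is a universal sign. This relation determines them up to scalars and simultaneous conjugation.

\subsection{Limits and formal families}
Call a series \eqref{E:form} \emph{normalized} if the image $\mu(z)$ of $r_+(z,z)$ under the Lie bracket $\lieg\otimes\lieg\to\lieg$ is zero. A gauge transformation $g\in\mathsf{SL}_n(B[[z]])$ acts by
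\begin{equation}\label{E:gauge}
r_+(z,z)\longmapsto(g\otimes g)\,r_+(z,z)\,(g\otimes g)^{-1}+\bigl(1\otimes\ad(g'g^{-1})\bigr)c .
\end{equation}
Thus it replaces $\mu$ by $g\mu g^{-1}-2n\,g'g^{-1}$. Consequently there is a unique such $g$ with $g(0)=1$ which takes $r$ to a normalized series $r^\natural$. The coefficients of $r^\natural$ are polynomials in those of $r$. The solutions \eqref{E:Belavin} are normalized, so they are exactly the normalized elliptic solutions.

\begin{proposition}\label{P:limits}
For a solution $r$, the following conditions are equivalent.
\begin{enumerate}
\item $r$ is a degeneration of type $(n,d)$.
\item $r^\natural$ is a limit of solutions \eqref{E:Belavin} of type $(n,d)$, whose regular parts converge uniformly near the origin.
\item There is a framed simple bundle of rank $n$ and degree $d$ on a smooth cubic $E_{a,b}$ over $K$, whose solution has coefficients in $O$ and reduces to $r$ modulo $t$.
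\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a solution has the form $\varrho(y-x)$ with $\varrho(z)=c/z+\sum_{i\ge0}r_iz^i$. As in \cite{BD}, take the constant term of \eqref{E:CYBE} with respect to $x_2-x_1$:
\[
[c^{12},\varrho'(z)^{13}]+[r_0^{12},\varrho^{13}(z)+\varrho^{23}(z)]+[\varrho^{13}(z),\varrho^{23}(z)]=0 .
\]
For $i\ge1$, the coefficient of $z^{i-1}$ gives
\[
i[c^{12},r_i^{13}]+[c^{13},r_i^{23}]+[r_i^{13},c^{23}]
=-[r_0^{12},r_{i-1}^{13}+r_{i-1}^{23}]-\sum_{p+q=i-1}[r_p^{13},r_q^{23}].
\]
The map $r_i\mapsto[c^{12},r_i^{13}]$ is injective. Hence there is $N$, depending only on $n$, such that for $i>N$ the tensor $r_i$ is a universal polynomial in $r_0,\dots,r_N$, and $\|r_i\|\le\sum_{p+q=i-1}\|r_p\|\|r_q\|$. Comparison with the Catalan numbers shows that if $\|r_i\|\le C^{i+1}$ for $i\le N$, then $\|r_i\|\le4^iC^{i+1}$ for all $i$. So convergence of $r_0,\dots,r_N$ implies uniform convergence of the regular parts near $0$.

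Let $V$ be the affine variety of smooth cubics $E_{a,b}$ together with a basis of the fiber at $o$ of the relative simple bundle. Extend the tautological basis to a framing and normalize. We obtain a solution $\varrho(y-x)$ with coefficients in $\CC[V]$. Over any algebraically closed extension of $\CC$, its specializations are all the normalized elliptic solutions of type $(n,d)$.

Let $Z$ be the closure of the image of $(r_0,\dots,r_N):V\to(\lieg\otimes\lieg)^{N+1}$. Each of the three conditions implies that $r^\natural$ is the series determined by a point of $Z$. Conversely, the image of $V$ is constructible. Therefore each point of $Z$ is the limit of a sequence in this image, and also the value at $t=0$ of the image of a $K$-point of $V$. This gives the three conditions for $r^\natural$. It remains to undo the gauge transformation.
\end{proof}

\section{From cubic data to Lagrangian subalgebras}\label{S:local}

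Let $a,b\in tO$ with $4a^3+27b^2\ne0$, and let $\kE$ be the cubic $E_{a,b}$ over $O$. Its special fiber is $E_0$ and it is smooth over $O$ outside $s$. Hence it is a normal Gorenstein surface. Put
\[
S=\kO_{\kE,s},\qquad \widetilde R=\CC[w]_{(w)},\qquad\idm=w^2\widetilde R,\qquad R=S/tS=\CC+\idm .
\]
We use twice the following remark. If $H$ is a finitely generated $S$-module, then any finite set spanning $H/tH$ over $\CC$ generates $H$ over $O$. Indeed, $O$ is complete and $H$ is $t$-adically separated.

For a cubic datum $D=(a,b,X,Y)$, let $T_D$ be the $S$-module $O^n$ on which $u,v$ act by $X,Y$. Let $M_D$ be the kernel of the natural surjection $S^n\to T_D$. It is generated by the columns of $u-X$ and $v-Y$, and $M_D/tM_D=\idm^{\oplus n}$.

\begin{lemma}\label{L:lift}
Let $M$ be a finitely generated $S$-module without $t$-torsion. Every isomorphism $M/tM\to\idm^{\oplus n}$ lifts to an isomorphism $M\to M_D$ for some cubic datum $D$.
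\end{lemma}

\begin{proof}
The module $M$ is maximal Cohen--Macaulay, so $\Ext^1_S(M,S)=0$. Hence the embedding $M/tM\to R^n$ lifts to a map $M\to S^n$. This map is injective, and its cokernel $T$ has no $t$-torsion and satisfies $T/tT=(R/\idm)^n$. Thus $T$ is free over $O$ on the images of the basis vectors. Let $X,Y$ be the matrices of $u,v$ in this basis.
\end{proof}

Endomorphisms of $M_D$ are matrices over the discrete valuation ring $S_{(t)}$. Reduction of the entries embeds $\End_S(M_D)/(t)$ into $\Mat_n(\CC(w))$.

\begin{proposition}\label{P:local}
The space $\liel_D$ is a Lie subalgebra and $\omega_D$ is a well-defined $2$-cocycle on it. The traceless part of $\End_S(M_D)/(t)$ is
\[
L(\liel_D,\omega_D)+\lieg\otimes w^2\widetilde R .
\]
\end{proposition}

\begin{proof}
Write $M=M_D$ and put $\Phi=(v+Y)(u-X)^{-1}\in\Mat_n(S_{(t)})$. Then
\[
\Phi\cdot(u-X)=v+Y,\qquad\Phi\cdot(v-Y)=u^2+uX+X^2+a .
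\]
So $\Phi\in\Hom_S(M,S^n)$, and its reduction is the scalar $w$. The reduction of $\Hom_S(M,S^n)$ embeds into $\Hom_R(\idm^{\oplus n},R^n)=\Mat_n(R)\oplus w\liea$. By the remark above,
\[
\Hom_S(M,S^n)=\Mat_n(S)+\Mat_n(O)\Phi .
\]
Moreover, $\Mat_n(S)=\Hom_S(S^n,M)\oplus\Mat_n(O)$. The first summand lies in $\End_S(M)$ and reduces onto $\Mat_n(\idm)$.

It remains to decide when $\alpha+\beta\Phi$, with $\alpha,\beta\in\Mat_n(O)$, maps $M$ to itself. This happens if and only if the columns of
\[
\alpha(u-X)+\beta(v+Y)\quad\text{and}\quad\alpha(v-Y)+\beta(u^2+uX+X^2+a)
\]
vanish in $T_D$. Their images are found by replacing $u,v$ with left multiplication by $X,Y$. The resulting equations are \eqref{E:system}. Therefore
\[
\End_S(M)/(t)=\widehat L+\Mat_n(\idm),
\]
where $\widehat L$ consists of the elements $\alpha(0)+w\beta(0)$ with $(\alpha,\beta)$ a solution of \eqref{E:system}. In particular, $\widehat L$ is a unital associative subalgebra of $\liea[w]/(w^2)$.

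Since $S$ is normal, the trace of an endomorphism of $M$ lies in $S$. Its reduction has no term linear in $w$, so $\tr\beta(0)=0$. Applying this to products, we see that $\widehat L$ is isotropic.

The solutions of \eqref{E:system} form the kernel of an $O$-linear map $O^{2n^2}\to\Hom_S(M,T_D)$. The target is torsion free. It has rank $n^2$, because $M[1/t]$ is locally free of rank $n$. Hence the kernel is a direct summand of rank at least $n^2$, and $\widehat L$ is Lagrangian. Thus $\widehat L=\CC1\oplus L$ for a Lagrangian subalgebra $L$ of $\lieg+w\lieg$. By Subsection \ref{SS:Stolin}, $L=L(\liel_D,\omega_D)$.
\end{proof}

\begin{example}\label{Ex:centralizer}
Let $C\in\liea$. Choose $a_0,b_0\in\CC$ with non-zero discriminant such that $C^3+a_0C+b_0$ is invertible, and let $C'\in\CC[C]$ be a square root of this matrix. Take $D=(t^4a_0,t^6b_0,t^2C,t^3C')$. The first equation in \eqref{E:system} forces $[\alpha(0),C]=0$. Conversely, $(\alpha,0)$ is a solution whenever $[\alpha,C]=0$. So $\liel_D$ is the centralizer of $C$ in $\lieg$, and $\omega_D=0$.

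By Theorem A, every Stolin triple $(\liel,d,\omega)$ in which $\liel$ is the centralizer of a matrix and $\omega$ is a coboundary gives a degeneration. The case $C=0$ is that of \cite{BH}.
\end{example}

\section{Genus one fibrations and rational degenerations}\label{S:fibr}

In this section we prove Theorem A. We take $k=d$ in Subsection \ref{SS:Stolin}. For a sheaf on $\kE$, the subscript $0$ denotes its restriction to $E_0$. Let
\[
\kG=\kO_{\PP^1}^{\oplus d}\oplus\kO_{\PP^1}(-o)^{\oplus(n-d)}\subset\kO_{\PP^1}^{\oplus n},
\]
framed by the columns of $\eta$. Note that $\chi(\kG)=d$.

\begin{lemma}\label{L:global}
Let $\kM$ be an $O$-flat coherent sheaf on $\kE$ with $\kM_0=\nu_*\kG$, and let $\kA=\Ad(\kM)$. Suppose that there is an isomorphism $\kM_s\to M_D$ whose reduction $\widetilde R^n\to\idm^{\oplus n}$ is $w^2(1+wJ)^{-1}$, where $J\in\lieg$. Then $\Gamma(E_0\setminus o,\kA_0)$ is the space \eqref{E:WStolin} for
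\[
\liel=\liel_D,\qquad\omega(\alpha,\alpha')=\omega_D(\alpha,\alpha')+\tr(J[\alpha,\alpha']).
\]
\end{lemma}

\begin{proof}
Modulo $w^2$, conjugation by $1+wJ$ takes $\alpha+w\beta$ to $\alpha+w(\beta+[J,\alpha])$. By Proposition \ref{P:local}, the stalk of $\kA_0$ at $s$ is therefore $L(\liel,\omega)+\lieg\otimes w^2\widetilde R$. Outside $s$ and $o$ the sheaf is $\lieg\otimes\kO$. So its sections over $E_0\setminus o$ form the space $L(\liel,\omega)+w^2\lieg[w]$. Writing them in the framing gives \eqref{E:WStolin}.
\end{proof}

\subsection{From a cubic datum to a degeneration}
Let $(\liel_D,d,\omega)$ be a Stolin triple with $\omega=\omega_D+\tr(J[-,-])$, and let $r$ be its solution. Let $\kV_0$ be the vector bundle on $E_0$ which agrees with $\nu_*\kG$ outside $s$ and has the stalk $w^{-2}(1+wJ)R^n$ at $s$. Deformations of bundles on curves are unobstructed, so by Grothendieck's existence theorem $\kV_0$ extends to a bundle $\kV$ on $\kE$. Lift the columns of $w^{-2}(1+wJ)$ to a basis of $\kV_s$.

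The module $T_D$ is finite over $O$, so it is a coherent sheaf on $\kE$. The chosen basis defines a surjection $\kV\to T_D$. Its kernel $\kM$ satisfies the assumptions of Lemma \ref{L:global}. Hence $\Gamma(E_0\setminus o,\kA_0)=W(r)$, and $\kA_0$ is acyclic. Since $\kA$ is $O$-flat, it is acyclic too.

In particular, the generic fiber of $\kM$ is a simple bundle. Its degree is $\chi(\kG)=d$. Lift the framing of $\kM_0$ to $\kM$. Then $\Gamma(\kE\setminus o,\kA)$ defines an elliptic solution with coefficients in $O$ which reduces to $r$. By Proposition \ref{P:limits}, $r$ is a degeneration of type $(n,d)$.

\subsection{From a degeneration to a cubic datum}
Let $r$ be a rational degeneration of type $(n,d)$. Choose $a,b\in K$ and a framed simple bundle $\kP$ on $E_{a,b}$ as in Proposition \ref{P:limits}(3). The basis $(f_{l,i})$ of $W_K=\Gamma(E_{a,b}\setminus o,\Ad\kP)$ lies in $\lieg\otimes O((z))$. Its $O$-span $W_O$ consists of the elements of $W_K$ whose principal part has coefficients in $O$. It reduces to $W(r)$.

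\medskip\noindent
\underline{Step 1}. \emph{We have $a,b\in tO$.}

Since $\wp-z^{-2}\in z^2K[[z]]$, the element $\wp f_{l,0}\in W_K$ has the same principal part as $z^{-2}f_{l,0}$. So it lies in $W_O$. Some entry of $zf_{l,0}$ is a unit of $O[[z]]$. Hence $\wp\in O((z))$, and $a,b\in O$.

It follows that $W(r)$ is stable under multiplication by the reduction $\bar\wp$ of $\wp$. As $r$ is rational, $W(r)$ is conjugate to a subspace of $\lieg[z,z^{-1}]$. Thus $\bar\wp$ is a rational function of $z$. But $\bar\wp$ is periodic unless $a(0)=b(0)=0$.

We can now use the surface $\kE$ of Section \ref{S:local}.

\medskip\noindent
\underline{Step 2}. \emph{The bundle $\kP$ extends to a framed reflexive sheaf $\kM$ on $\kE$ such that $\kA=\Ad(\kM)$ satisfies $\Gamma(E_0\setminus o,\kA_0)=W(r)$.}

Let $F$ be the function field of $\kE$ and $P$ the stalk of $\kP$ at the generic point. The framing embeds $\End_F(P)$ into $\Mat_n(K((z)))$. Let $Q$ be the local ring of $\kE$ at the closed point of the section $o$. Its completion is $O[[z]]$, so $F\cap O[[z]]=Q$. The function $u/v$ is a local equation of the section.

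The elements $1$ and $(u/v)f_{l,0}$ form a basis of $\Mat_n(O[[z]])$ over $O[[z]]$, and hence a basis of $\End_F(P)$ over $F$. Therefore their $Q$-span is the algebra
\[
B=\End_F(P)\cap\Mat_n(O[[z]]).
\]
It is self-dual for the trace form, since its completion is. The order $B_{(t)}$ preserves some $Q_{(t)}$-lattice $P_O\subset P$. As in \cite{La}, the sections of $\kP$ lying in $P_O$ form a coherent reflexive sheaf $\kM$ on $\kE$. It is locally free outside $s$, and $\kM_0$ is torsion free.

Let $B'=\End_Q(\kM\otimes Q)$. The above basis of $B$ is regular on the spectrum of $Q[1/t]$ and preserves $P_O$. So $B\subseteq B'$. The trace form on $B'$ has values in $Q$, so self-duality of $B$ gives $B'=B$. The resulting identification of the completion of $B'$ with $\Mat_n(O[[z]])$ comes from a framing of $\kM$, by the Skolem--Noether theorem.

An element of $W_O$ lies in $B[v/u]$, so it preserves $P_O$ and is a section of $\kA$ over $\kE\setminus o$. Conversely, such a section lies in $W_K\cap B[v/u]\subseteq W_O$. Since $\kE\setminus o$ is affine, the claim follows by reduction modulo $t$.

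\medskip\noindent
\underline{Step 3}. \emph{After a base change and a twist, we may also assume that $\kM_0$ is the direct image of a bundle on $\PP^1$.}

Let $M_0$ be the stalk of $\kM_0$ at $s$. Put $H'=M_0\otimes_RO$, where $R\to O$ is given by $w\mapsto t$. Choose $m\ge4$ such that $t^{m-1}$ kills the torsion of $H'$, and make the base change $t\mapsto t^{m+3}$. This does not affect $\kM_0$ or $\kA_0$. Now $\kE$ and $\kM$ are constant modulo $t^{m+3}$. The formulae
\[
u=t^2,\qquad v=t^3\sqrt{1+t^{-6}(at^2+b)}\equiv t^3\bmod t^m
\]
define a section $p$ of $\kE$ through $s$. Let $H=p^*\kM$. Then $H/t^mH\cong H'/t^mH'$, compatibly with the identifications of $H/tH$ and $H'/tH'$ with $M_0/\idm M_0$.

Both $H$ and $H'$ have rank $n$, and $H'/t^mH'$ has exactly $n$ cyclic summands of length $m$. Hence $t^{m-1}$ also kills the torsion of $H$. Denote the torsion free quotients by $\bar H$ and $\bar H'$. Then $\bar H/t\bar H$ is the quotient of $H/t^mH$ by the kernel of $t^{m-1}$, and likewise for $H'$. Consequently, as quotients of $M_0$,
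\[
\bar H/t\bar H=\bar H'/t\bar H'=\widetilde RM_0/w\widetilde RM_0 .
\]

Let $\kM'$ be the kernel of $\kM\to p_*\bar H$. As $\bar H$ is $O$-flat, $\kM'_0$ is the subsheaf of $\kM_0$ with stalk $M'_0=M_0\cap w\widetilde RM_0$ at $s$. This stalk is an $\widetilde R$-module, because
\[
wM'_0\subseteq w^2\widetilde RM_0=\idm M_0\subseteq M'_0 .
\]
The sheaf $\kM'$ is reflexive and coincides with $\kM(-p)$ outside $s$. Hence $\Ad(\kM')=\kA$. Replace $\kM$ by $\kM'(o)$, which again has degree $d$ on the generic fiber. This proves the claim.

\medskip\noindent
\underline{Step 4}. Write $\kM_0=\nu_*\widetilde\kM$. Then $\kA_0$ is a subsheaf of finite colength in $\nu_*\Ad(\widetilde\kM)$. By Step 2 it is acyclic, so $H^1(\Ad\widetilde\kM)=0$. Thus the degrees of the line bundle summands of $\widetilde\kM$ differ by at most one. Since $\chi(\widetilde\kM)=d$, we may identify $\widetilde\kM$ with $\kG$.

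By Lemma \ref{L:lift}, there is a cubic datum $D$ for which Lemma \ref{L:global} applies with $J=0$. The two framings of $\kM_0$ differ by a gauge transformation. Hence the space \eqref{E:WStolin} for $(\liel_D,\omega_D)$ is a gauge transform of $W(r)$. It follows that $(\liel_D,d,\omega_D)$ is a Stolin triple whose solution is gauge equivalent to $r$. This completes the proof of Theorem A. \qed

\section{Hecke modifications and finite dimensional algebras}\label{S:Hecke}

\subsection{A block of the constant term}\label{SS:block}
Fix $0<k<n$ and use the blocks of Subsection \ref{SS:Stolin}. For a solution $r$, let $\rho=\rho(r)\in\lien\otimes\lien$ be the corresponding component of $r_+(0,0)$. Contracting the first factor with the trace form, we view $\rho$ as a map $\bar\lien\to\lien$.

For $\xi\in\bar\lien$, let $f_\xi\in W(r)$ be the element with principal part $\xi/z$, and put $F_\xi=\eta f_\xi\eta^{-1}$. Looking at the four blocks, we find
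\begin{equation}\label{E:Fxi}
F_\xi=\rho(\xi)z^{-1}+\alpha_\xi+\dots,\qquad\alpha_\xi\in\xi+\liep .
\end{equation}
Conjugation by $\eta$ takes $z^{-1}\bar\lien+\lieg[[z]]$ onto $z^{-1}\lien+\lieg[[z]]$. So the $F_\xi$ are all the elements of $\eta W(r)\eta^{-1}$ lying in the latter space.

Now let $r$ be elliptic of type $(n,k)$, with bundle $\kP$. Let $\kP'\supset\kP$ be the bundle which agrees with $\kP$ outside $o$ and has completion $\eta^{-1}\CC[[z]]^n$ at $o$, framed by the columns of $\eta^{-1}$. It has degree $n$, and $\kP$ consists of the sections of $\kP'$ whose value at $o$ lies in $U=\CC^k$. We have $\Gamma(E\setminus o,\Ad\kP')=\eta W(r)\eta^{-1}$, whence
\begin{equation}\label{E:End}
\End(\kP')=\CC1\oplus\{F_\xi\mid\xi\in\ker\rho\}.
\end{equation}
Relations of this kind between the kernel of a bivector and the endomorphisms of a bundle are familiar from the work of Feigin and Odesskii \cite{FO}.

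\begin{lemma}\label{L:Atiyah}
A bundle $\kP'$ of rank $n$ and degree $n$ on an elliptic curve satisfies $\dim\End(\kP')\ge n$. If equality holds, restriction to a fiber identifies $\End(\kP')$ with $\CC[C]$ for a cyclic matrix $C$. If in addition $C$ is diagonalizable, then $\kP'$ is a sum of distinct line bundles of degree one.
\end{lemma}

\begin{proof}
We use Atiyah's classification \cite{At}. If $\kP'$ is unstable, then $\kP'=\kP_1\oplus\kP_2$, where $\kP_1$ has rank $n_1$ and degree $d_1>n_1$. Then $\dim\Hom(\kP_2,\kP_1)\ge n(d_1-n_1)\ge n$, so $\dim\End(\kP')>n$.

Otherwise $\kP'=\bigoplus\kO(q_i)\otimes\kF_{n_i}$, where $\kF_p$ is the indecomposable unipotent bundle of rank $p$. Then $\dim\End(\kP')=\sum_{q_i=q_j}\min(n_i,n_j)$. This is at least $n$, with equality exactly when the $q_i$ are distinct. Finally, $\End(\kF_p)=\CC[\tau]/(\tau^p)$, and $\tau$ acts on each fiber as one Jordan block.
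\end{proof}

\subsection{Proof of Theorem B}
If $A\cong\CC\times\dots\times\CC$, then $\liel_A$ is a Cartan subalgebra. So $r_A$ is a degeneration of type $(n,1)$ by Example \ref{Ex:centralizer}. By \eqref{E:WStolin}, $r_A$ depends continuously on the multiplication table. Since the set of degenerations is closed, it contains $r_A$ for every smoothable $A$.

Conversely, let elliptic solutions $r^{(m)}$ of type $(n,1)$ converge to $r_A$. Take $k=1$, so that $\dim\bar\lien=n-1$. By \eqref{E:End} and Lemma \ref{L:Atiyah}, we have $\rho(r^{(m)})=0$ and
\[
\CC1\oplus\{\alpha^{(m)}_\xi\mid\xi\in\bar\lien\}=\CC[C_m]
\]
for cyclic matrices $C_m$. For $r_A$, the space of all $F_\xi$ contains $\liel_A$ by \eqref{E:WStolin}, so it equals $\liel_A$ for dimension reasons. Since $\alpha_\xi^{(m)}\to\alpha_\xi$, the algebras $\CC[C_m]$ converge to $\CC1\oplus\liel_A\cong A$. Each $\CC[C_m]$ is smoothable, as one sees by perturbing the minimal polynomial of $C_m$. Hence $A$ is smoothable. \qed

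\section{Rational solutions which remember an elliptic curve}\label{S:Torelli}

We shall recover the elliptic curve from the single tensor $\rho(r)$. For comparison, Hua and Polishchuk \cite[Section 2.2]{HP} recover it from the whole Feigin--Odesskii Poisson bracket.

\subsection{General subspaces}
Let $U\subset\CC^n$ have dimension $k$. The diagonal matrix units induce maps $\xi_1,\dots,\xi_n\in\Hom(U,\CC^n/U)$ with sum zero. Let $\Sigma\subset\PP\Hom(U,\CC^n/U)$ be the Segre variety of maps of rank one. The annihilator of the $\xi_i$ under the trace pairing is
\[
N_U=\{\beta\in\liea\mid\beta(\CC^n)\subseteq U,\ \beta(U)=0,\ \beta_{ii}=0\text{ for all }i\}.
\]
Let $\Theta$ be the space of skew-symmetric matrices $(\theta_{ij})$ modulo those of the form $(\kappa_i-\kappa_j)$. It is the space of skew forms on the hyperplane of vectors with coordinate sum zero. Each $\theta\in\Theta$ defines a bilinear form on $N_U$:
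\begin{equation}\label{E:Omega}
(\beta,\beta')\longmapsto\sum_{i,j}\theta_{ij}\beta_{ij}\beta'_{ji}.
\end{equation}
It is well defined, since $\beta\beta'=\beta'\beta=0$.

\begin{lemma}\label{L:general}
Assume that $\frac1k+\frac1{n-k}<\frac12$. For all $U$ in a dense open subset of the Grassmannian, the following statements hold.
\begin{enumerate}
\item The $\xi_i$ span a space of dimension $n-1$. Its projectivization meets $\Sigma$ exactly in the $n$ reduced points $[\xi_i]$.
\item The form \eqref{E:Omega} vanishes only for $\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transposition, both statements are invariant under replacing $U$ by $U^\perp$. Below, $U'\subset\CC^{n-1}$ denotes the image of $U$ when one coordinate is forgotten. For general $U$ it is a general subspace of dimension $k$.

(1) For general $U$ all $\xi_i$ are non-zero. So it suffices to prove two assertions about a diagonal matrix $h$. The first describes the points of the intersection, the second its tangent spaces.
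\begin{itemize}
\item If $h$ maps a hyperplane of $U$ into $U$, then all but at most one of its diagonal entries coincide.
\item If $h$ maps $\{f\in U\mid f_i=0\}$ into $U+\CC e_i$, then the entries $h_j$ with $j\ne i$ coincide.
\end{itemize}

Let $(k,n)=(3,7)$. Then $U$ is the space of linear forms evaluated at seven general points of $\PP^2$. In both cases there are linear forms $\ell_1,\ell_2,m_1,m_2$, with $\ell_1,\ell_2$ independent, such that $h\ell_1=m_1$ and $h\ell_2=m_2$. These equalities hold at all points in the first case, and at all but the $i$-th in the second. No six of the points lie on a conic, so $\ell_1m_2=\ell_2m_1$. Thus $(m_1,m_2)=\lambda(\ell_1,\ell_2)$ for a constant $\lambda$. Hence $h=\lambda$ at the points in question, except possibly at the common zero of $\ell_1,\ell_2$. In the second case this zero is the $i$-th point. Both assertions follow.

The hypotheses on $h$ pass from $U$ to $U'$. Forgetting each coordinate in turn (other than the $i$-th in the second case), we see that the assertions for $(k,n-1)$ imply those for $(k,n)$. Together with transposition, this gives all the cases we need.

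(2) Any $\beta\in N_{U'}$ lifts to $N_U$, by composing it with $\CC^n\to\CC^{n-1}$ and $U'\cong U$. The additional column of the lift is zero, so \eqref{E:Omega} is unchanged. Suppose that (2) holds for $(k,n-1)$ and that the form of $\theta$ vanishes. Then $\theta_{ij}+\theta_{jl}+\theta_{li}=0$ for all triples avoiding the forgotten coordinate. This coordinate is arbitrary, so $\theta=0$ in $\Theta$. It therefore suffices to treat $(k,n)=(5,9)$ and $(3,10)$.

In each case we give one subspace $U$ satisfying (2). It will be preserved by no non-scalar diagonal matrix. Hence $\dim N_U$ is constant nearby, and (2) holds on an open set.

Suppose that the form of $\theta$ vanishes. If $f\in U$ and $\phi\in U^\perp$ have disjoint supports, then $(f_i\phi_j)\in N_U$. For two such pairs we obtain
\begin{equation}\label{E:rel}
\theta(f\phi',f'\phi)=0,
\end{equation}
where vectors are multiplied coordinatewise.

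\smallskip
\emph{The case $(5,9)$}. Write $\CC^9=\CC^3\otimes\CC^3$. Let $V\subset\CC^3$ be the plane orthogonal to $\mathbf 1=(1,1,1)$, and take $U^\perp=V\otimes V$. Let $\delta_i\in V$ be a non-zero vector with $i$-th coordinate zero. We use the pairs $(e_i\otimes\mathbf1,\delta_i\otimes v)$ and $(\mathbf1\otimes e_i,v\otimes\delta_i)$ with $v\in V$. Then \eqref{E:rel} gives
\begin{gather*}
\theta(e_i\otimes V,e_j\otimes V)=0=\theta(V\otimes e_i,V\otimes e_j)\quad\text{for } i\ne j,\\
\theta(e_i\otimes\delta_j,\delta_i\otimes e_j)=0\quad\text{for all }i,j.
\end{gather*}
Let $\varepsilon$ be an area form on $V$. By the first line, $\theta$ restricts to $q\otimes\varepsilon$ on $\CC^3\otimes V$ and to $\varepsilon\otimes q'$ on $V\otimes\CC^3$, where $q,q'$ are diagonal symmetric forms. Comparing on $V\otimes V$ gives $q|_V=q'|_V=0$, and hence $q=q'=0$. So $\theta$ reduces to a pairing between the quotients of these two spaces by $V\otimes V$. It vanishes by the second line.

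\smallskip
\emph{The case $(3,10)$}. Take five general lines $\ell_1,\dots,\ell_5$ in $\PP^2$. Let $U$ be the space of linear forms evaluated at the ten points $ij=\ell_i\cap\ell_j$. We use the pairs $(\ell_i,\phi)$, where $\phi$ is a linear relation among the four points of $\ell_i$. For $j\neq i$, the product $\ell_j\phi$ runs through all vectors of sum zero supported on the three points $ip$ with $p\neq i,j$. So \eqref{E:rel} says that each $3\times3$ matrix $(\theta_{ip,jq})_{p,q\ne i,j}$ has the form $(a_p+b_q)$. In particular, for $\{i,j,p,q,m\}=\{1,\dots,5\}$,
\[
\theta_{ip,jq}+\theta_{iq,jm}+\theta_{im,jp}=\theta_{iq,jp}+\theta_{im,jq}+\theta_{ip,jm}.
\]

We may choose the representative of $\theta$ so that $\theta_{12,pq}=\theta_{pq,1m}=\theta_{pq,2m}=0$ whenever $\{p,q,m\}=\{3,4,5\}$, since these nine pairs form a tree. For $(i,j)=(1,3)$ the displayed relation becomes $\theta_{15,23}=\theta_{14,23}$. By symmetry, the six numbers $\theta_{1p,2q}$ with distinct $p,q\in\{3,4,5\}$ are equal. For $(i,j)=(3,4)$ it becomes $\theta_{13,24}=-\theta_{14,23}$, so they vanish. Thus all our matrices $(a_p+b_q)$ vanish off the diagonal. Hence they are zero, and $\theta=0$.
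\end{proof}

\subsection{Recovering the curve}
The next lemma is close to the description of pointed genus one curves by Lekili and Polishchuk \cite[Section 1.1]{LP}.

\begin{lemma}\label{L:ab}
For $n\ge5$ there are homogeneous polynomials $P_4,P_6$ on $\Theta$, of degrees $4$ and $6$, with the following property. If $E_{a,b}=\CC/\Lambda$, the points $q_1,\dots,q_n\in\CC$ are distinct modulo $\Lambda$, and $\theta_{ij}=\zeta(q_j-q_i)$ for $i\ne j$, then $a=P_4(\theta)$ and $b=P_6(\theta)$.
\end{lemma}

\begin{proof}
The sums $\theta_{ijl}=\theta_{ij}+\theta_{jl}+\theta_{li}$ are linear forms on $\Theta$. Put $\wp_{ij}=\wp(q_j-q_i)$. The Frobenius--Stickelberger identity reads
\[
\theta_{ijl}^2=\wp_{ij}+\wp_{jl}+\wp_{li}.
\]
The incidence matrix of pairs and triples in a five-element set is invertible: it is the adjacency matrix of the Petersen graph. So each $\wp_{ij}$ is a universal quadratic form in $\theta$. Since $\partial\theta_{ijl}/\partial q_i=\wp_{ij}-\wp_{li}$, differentiation expresses $\wp'$ and $\wp''$ at $q_2-q_1$ as universal forms of degrees $3$ and $4$. Now use $\wp''=6\wp^2+2a$ and $(\wp')^2=4(\wp^3+a\wp+b)$.
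\end{proof}

For a fixed block size $k$, let $\mathcal T_d(E)\subset\lien\otimes\lien$ be the set of tensors $\rho(r)$, where $r$ is an elliptic solution of type $(n,d)$ on a cubic isomorphic to $E$.

\begin{proposition}\label{P:Torelli}
Let $\gcd(k,n)=1$ and $\frac1k+\frac1{n-k}<\frac12$. For every elliptic curve $E$ there is $\rho\in\mathcal T_k(E)$ with the following property: if $\rho_m\in\mathcal T_k(E_m)$ and $\rho_m\to\rho$, then $j(E_m)\to j(E)$.
\end{proposition}

\begin{proof}
\underline{Step 1}. The stack of pairs $(\kP',U)$, where $\kP'$ has rank and degree $n$ and $U\subset\kP'|_o$ has dimension $k$, is irreducible. Consider two open conditions on it. The first is that $\kP=\ker(\kP'\to\kP'|_o/U)$ is simple. The second is that $\kP'=\bigoplus\kO(q_i)$ with distinct $q_i$, and $U$ is general in the sense of Lemma \ref{L:general}. Each defines a non-empty set, the first by Subsection \ref{SS:block}. Choose a pair satisfying both, and a framing of $\kP'$ with $U=\CC^k$. This gives a framing of $\kP$ and a tensor $\rho\in\mathcal T_k(E)$.

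\medskip\noindent
\underline{Step 2}. Identify $\bar\lien$ with $\Hom(U,\CC^n/U)$. Let $\pi_i\in\liea$ be the projections of $\kP'|_o$ onto the summands. Their lower left blocks are the $\xi_i$. By \eqref{E:End}, these span $\ker\rho$.

The space $H^0(\kO(o))$ consists of constants. For $i\ne j$, in the usual trivialization by $\sigma$-functions, $H^0(\kO(q_i-q_j+o))$ is spanned by
\[
\frac{\sigma(z+q_j-q_i)}{\sigma(z)\sigma(q_j-q_i)}=z^{-1}+\theta_{ij}+\dots,\qquad\theta_{ij}=\zeta(q_j-q_i).
\]
Our framing differs from this trivialization by a gauge transformation. So there is $\kappa\in\liea$ such that every section $\beta z^{-1}+\alpha+\dots$ of ${\mathcal End}(\kP')(o)$ satisfies
\[
\tr(\pi_i\beta)=0,\qquad\alpha\in\sum_{i\ne j}\theta_{ij}\pi_i\beta\pi_j+[\kappa,\beta]+\sum_i\CC\pi_i .
\]

Apply this to the sections \eqref{E:Fxi}. The image of $\rho$ lies in $N_U$, and it equals $N_U$ for dimension reasons. Now take the trace of $\alpha_\xi$ against $\beta'=\rho(\xi')$. We have $\tr(\pi_i\beta')=0$ and $[\beta,\beta']=0$. Since $\beta,\beta'\in\lien$, only the lower left blocks of $\alpha_\xi$ and of the $\pi_i$ contribute. We get
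\begin{equation}\label{E:key}
\tr\bigl(\xi\rho(\xi')\bigr)=\sum_{i\ne j}\theta_{ij}\tr\bigl(\xi_i\rho(\xi)\xi_j\rho(\xi')\bigr)\qquad\text{for all }\xi,\xi'\in\bar\lien .
\end{equation}
The right hand side is the form \eqref{E:Omega} evaluated at $\rho(\xi),\rho(\xi')$. This step used only that $\kP'$ is a sum of distinct line bundles of degree one.

\medskip\noindent
\underline{Step 3}. Let $\rho_m\to\rho$, with corresponding bundles $\kP'_m$ on $E_m$. For large $m$ we have $\dim\ker\rho_m\le n-1$. By \eqref{E:End} and Lemma \ref{L:Atiyah}, equality holds and $\End(\kP'_m)=\CC[C_m]$ with $C_m$ cyclic. In particular, $\ker\rho_m\to\ker\rho$. By Lemma \ref{L:general}(1) and semicontinuity, for large $m$ the scheme $\PP(\ker\rho_m)\cap\Sigma$ is reduced and consists of at most one point near each $[\xi_i]$.

Taking the lower left block is an isomorphism $\CC[C_m]/\CC1\to\ker\rho_m$. Suppose that $C_m$ has a Jordan block of size $p\ge2$. Let $\tau$ be its nilpotent part and $\tau^0$ its idempotent. Then $\tau^{p-1}$ has rank one, and $\tau^{p-2}$ is tangent at $\tau^{p-1}$ to the variety of matrices of rank one. These two matrices are independent modulo $\CC1$. So they give a non-zero tangent vector to $\PP(\ker\rho_m)\cap\Sigma$, a contradiction.

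Therefore $\kP'_m$ is a sum of distinct line bundles of degree one. By Step 2, formula \eqref{E:key} holds for $\rho_m$, with its own $\xi_i^{(m)}$ and $\theta^{(m)}$.

\medskip\noindent
\underline{Step 4}. The $[\xi_i^{(m)}]$ are $n$ distinct points of $\PP(\ker\rho_m)\cap\Sigma$. After renumbering, $[\xi_i^{(m)}]\to[\xi_i]$. In each of these families of vectors, the only linear relation is that the sum is zero. Hence there are scalars $\lambda_m\neq0$, independent of $i$, with $\lambda_m\xi_i^{(m)}\to\xi_i$.

Regard the right hand side of \eqref{E:key} as a linear map $\Psi$ from $\Theta$ to bilinear forms on $\bar\lien$. It is injective by Lemma \ref{L:general}(2). Define $\Psi_m$ in the same way from $\rho_m$ and $\lambda_m\xi_i^{(m)}$. Then $\Psi_m\to\Psi$, and \eqref{E:key} gives $\Psi_m(\lambda_m^{-2}\theta^{(m)})\to\Psi(\theta)$. Thus $\lambda_m^{-2}\theta^{(m)}\to\theta$. By Lemma \ref{L:ab}, the Weierstrass coefficients satisfy $(\lambda_m^{-8}a_m,\lambda_m^{-12}b_m)\to(a,b)$. Hence $j(E_m)\to j(E)$.
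\end{proof}

To include $d=2$ and $d=n-2$, we use a form of the well-known Fourier symmetry of Belavin's $r$-matrix. Let $\Pi\in\liea\otimes\liea$ be the flip of $\CC^n\otimes\CC^n$.

\begin{lemma}\label{L:Fourier}
If $dd'\equiv1\bmod n$, then $\mathcal T_{d'}(E)=\mathcal T_d(E)\cdot\Pi$ for every block size.
\end{lemma}

\begin{proof}
By \eqref{E:gauge}, a gauge transformation with $g(0)=1$ does not change $\rho(r)$. So we need only consider the solutions \eqref{E:Belavin}. Put $S_\gamma=T_\gamma^{-1}\otimes T_\gamma$, $\zeta^*=\zeta-\varpi$ and $\zeta^*(0)=0$. The constant term of \eqref{E:Belavin} is $r_0=\frac1n\sum_\gamma\zeta^*(\gamma)S_\gamma$.

The function $\zeta(z)+\sum_{\gamma\ne0}\varphi_\gamma(z)-n\zeta(z/n)$ is odd, $n\Lambda$-periodic and has no poles, so it vanishes. Its constant term at $z=n\delta$ gives the classical identity
\[
\sum_\gamma\langle\delta,\gamma\rangle\zeta^*(\gamma)=n\zeta^*(\delta).
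\]
Next, $\Pi=\frac1n\sum_\delta S_\delta$ and $S_\gamma S_\delta=\langle\gamma,\delta\rangle^{\epsilon d'}S_{\gamma+\delta}$. Therefore
\[
r_0\Pi=\frac1n\sum_\delta\zeta^*(-\epsilon d'\delta)S_\delta=\frac1n\sum_\gamma\zeta^*(\gamma)S_{-\epsilon d\gamma}.
\]
The matrices $T_{-\epsilon d\gamma}$ satisfy \eqref{E:Heis} with $d$ and $d'$ exchanged. So $r_0\Pi$ is the constant term of a solution of type $(n,d')$ on the same curve. Finally, multiplication by $\Pi$ is an involution which commutes with the projection to $\lien\otimes\lien$.
\end{proof}

\subsection{Proof of Theorem C}
If $3\le d\le n-3$, put $k=d$. If $d=2$ or $d=n-2$, let $k=(n\pm1)/2$ be the inverse of $d$ modulo $n$. Since $n\ge9$ and $\gcd(k,n)=1$, we have $\frac1k+\frac1{n-k}<\frac12$. By Proposition \ref{P:Torelli} and Lemma \ref{L:Fourier}, there is $\rho\in\mathcal T_d(E)$ such that $j(E_m)\to j(E)$ whenever elements of $\mathcal T_d(E_m)$ converge to $\rho$. Put
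\[
r_E(x,y)=\frac{c}{y-x}+\rho .
\]
Property (2) is then immediate, because $\rho(r)$ depends continuously on $r$.

To prove (1), choose an elliptic solution $r$ of type $(n,d)$ on $\CC/\Lambda\cong E$ with $\rho(r)=\rho$. For $t\in\CC^*$ let $h=\diag(t^{-1}1_k,1_{n-k})$. Then
\[
t^2\,(h\otimes h)\,r(t^2x,t^2y)\,(h\otimes h)^{-1}
\]
is an elliptic solution of the same type for the lattice $t^{-2}\Lambda$. Conjugation by $h\otimes h$ fixes $c$, multiplies $\lien\otimes\lien$ by $t^{-2}$, and multiplies the other blocks by $t^i$ with $i\ge-1$. So these solutions tend to $r_E$ as $t\to0$. In particular, $r_E$ is a rational solution.

Properties (1) and (2) are preserved by gauge transformations, so the class of $r_E$ determines $j(E)$. Finally, every singular Weierstrass cubic is a limit of smooth ones with $j\to\infty$. By \cite[Theorem A]{BH}, its solution is a limit of the corresponding elliptic solutions. If $r_E$ were a limit of solutions on singular cubics, a diagonal sequence would contradict (2). \qed

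\end{document}
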